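\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\bF{\mathbf{F}}
\newcommand\fso{\mathfrak{so}}
\newcommand\md{\textup{-mod}}
\newcommand\QSB{\mathcal{QSB}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\Sgo{\mathsf{S}}
\newcommand\Vgo{\mathsf{V}}
\newcommand\ev{{\cap}}
\newcommand\coev{{\cup}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Tr}{Tr}

\tikzset{vec/.style={thick,blue}}
\newcommand\diagram[1]{\begin{tikzpicture}[baseline={([yshift=-0.5ex]current bounding box.center)}]#1\end{tikzpicture}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
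\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{A short proof of fullness for the quantum spin Brauer category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    McNamara and Savage constructed a functor from the quantum spin Brauer category to the finite-dimensional type-$1$ modules for $U_q(\mathfrak{so}(N))$ or $U_q(\mathfrak{o}(N))$, and proved that it is full and, after idempotent completion, essentially surjective.  We give a short proof of this theorem for every $N$.  The main point is that a copy of the spin module $S$ in $V^{\otimes r} \otimes S$ that is not detected by Clifford multiplication would force the ribbon twist of $V^{\otimes r}$ to have the eigenvalue $q^{-r}$.  No form of Schur--Weyl duality is assumed, and essential surjectivity is obtained without the extra relation previously imposed for odd $N$.
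\end{abstract}

\subjclass[2020]{18M15, 18M30, 17B37}
\keywords{Quantum group, spin module, ribbon category, string diagram, Schur--Weyl duality}

\maketitle

\section{Introduction}

Let $V$ be the natural module for the quantum orthogonal group.  Schur--Weyl duality says that the endomorphisms of $V^{\otimes r}$ are linear combinations of tangles, that is, they come from the Birman--Murakami--Wenzl (BMW) algebra.  The spin module $S$ occurs in no tensor power of $V$, so a description of all modules requires more diagrams.  For the pin group, Koike \cite{Koi05} and Laudone \cite{Lau19} described the endomorphisms of $V^{\otimes r} \otimes S$, and McNamara and Savage \cite{MS24} treated arbitrary tensor products of $V$ and $S$.  For quantum groups, the centralizer algebras of $S \otimes V^{\otimes r}$ were studied by Orellana and Wenzl \cite{OW02}, and those of $S^{\otimes r}$ by Wenzl \cite{Wen12,Wen20}.  In type $B$, Bodish, Elias, and Rose \cite{BER26} have recently found a complete presentation by webs.

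In \cite{MS25}, McNamara and Savage defined the \emph{quantum spin Brauer category} $\QSB(N)$ by adding to tangles a spin strand and a trivalent vertex, which represents Clifford multiplication $\tau \colon V \otimes S \to S$.  Their main theorem states that there is a monoidal functor
\[
    \bF \colon \QSB(N) \to U_q(N)\md,
    \qquad
    U_q(N) =
    \begin{cases}
        U_q(\fso(N)) & \text{for odd } N, \\
        U_q(\fso(N)) \rtimes (\Z/2\Z) & \text{for even } N,
    \end{cases}
\]
that $\bF$ is full, and that it induces an essentially surjective functor on the additive Karoubi envelope of a quotient $\overline{\QSB}(N)$.  They construct $\bF$ from an explicit quantum Clifford algebra.  To prove fullness, they find the spectrum of an operator on $S \otimes S$, using trace formulas and quantum binomial identities, and then run an induction on $N$ from \cite{MS24}.  Their proof of essential surjectivity rests on a calculus of quantum antisymmetrizers.

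The purpose of this paper is to prove the theorem without these ingredients (Theorems~\ref{incarnation}, \ref{full}, and~\ref{essential}).  Here is the idea.  On the kernel of $\tau$, the double braiding of $V$ with $S$ is multiplication by $q$.  Suppose that a copy of $S$ in $V^{\otimes r} \otimes S$, $r \ge 1$, is killed by Clifford multiplication on each of the $r$ factors.  Then the double braiding of $V^{\otimes r}$ with $S$ acts on this copy by $q^r$, and so the twist of $V^{\otimes r}$ acts on it by $q^{-r}$.  This is impossible, because the eigenvalues of the twist are $q^{(\lambda,\lambda+2\rho)}$ with $\lambda$ dominant.  It follows that braids and $\tau$ give all maps $V^{\otimes r} \otimes S \to S$ (Proposition~\ref{key}), and fullness is then a consequence of the fact that Clifford multiplication generates $\End_\kk(S)$.  The argument is the same in types $B$ and $D$.  It uses neither classical invariant theory nor the duality with the BMW algebra; the latter is a by-product (Remark~\ref{BMW}).

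The other parts of the theorem also have short proofs.  We obtain $\bF$ from the decompositions of $V \otimes V$ and $V \otimes S$, so that there is no equivariance to check.  For essential surjectivity, we remove spin loops by rotating them, which works in $\QSB(N)$ itself.  For completeness, Section~\ref{sec:kernel} proves the two supplementary results of \cite{MS25}: the functor factors through $\overline{\QSB}(N)$, and, on the subcategory without spin--spin crossings, its kernel consists of the negligible morphisms.  Antisymmetrizers appear only there, since they are part of the definition of the quotient.

Several ideas below are borrowed.  The study of tensors killed by all contractions goes back to Weyl \cite{Wey39}, and Koike \cite{Koi05} considered a spinor analogue.  Computing double braidings from the twist is a standard tool for centralizer algebras; see Leduc and Ram \cite{LR97} and Orellana and Ram \cite{OR07}.  We have not seen positivity of the exponent used to prove fullness as above.  Lemma~\ref{mixed}, the plan of lifting idempotents from finite-dimensional algebras of diagrams, and the outline of Section~\ref{sec:kernel} come from \cite{MS25}.  No result of \cite{MS24,MS25} is assumed.

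\section{The quantum spin Brauer category}

We work over $\kk = \C(q^{1/4})$ and write $[a] = (q^a-q^{-a})/(q-q^{-1})$.  Fix an integer $N \ge 0$, put $n = \lfloor N/2 \rfloor$, and let
\begin{gather*}
    \sigma_N = (-1)^{\binom{n}{2}+nN},\qquad
    t = q^{N(1-N)/8},\qquad
    \kappa = (-1)^{nN} q^{(1-N)/2},
    \\
    d_\Sgo = \sigma_N \prod_{i=1}^n \left( q^{N/2-i} + q^{i-N/2} \right),\qquad
    d_\Vgo = [N-1]+1.
\end{gather*}

\begin{defin}[{\cite[Def.~2.1]{MS25}}] \label{QSBdef}
    The strict $\kk$-linear monoidal category $\QSB = \QSB(N)$ is generated by objects $\Sgo$ (a black strand) and $\Vgo$ (a blue strand), by a vertex $m \colon \Vgo \otimes \Sgo \to \Sgo$, and by caps, cups, and invertible crossings
    \[
        \ev_X \colon X \otimes X \to \one,\qquad
        \coev_X \colon \one \to X \otimes X,\qquad
        c_{X,Y} \colon X \otimes Y \to Y \otimes X
    \]
    for $X,Y \in \{\Sgo,\Vgo\}$.  In $c_{X,Y}$, the strand $X$ passes over $Y$.  The first relations say that
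    \begin{enumerate}
        \item \label{braid} the crossings define a braiding,
        \item \label{zigzag} the cups and caps satisfy the zigzag identities,
        \item \label{pivot} the two morphisms $\Sgo \to \Sgo \otimes \Vgo$ obtained by rotating $m$ through $\pm 180^\circ$ are equal.
    \end{enumerate}
    Let $m' = (\ev_\Sgo \otimes 1)(1 \otimes m \otimes 1)(1 \otimes 1 \otimes \coev_\Sgo) \colon \Sgo \otimes \Vgo \to \Sgo$.  The remaining relations are\footnote{The two crossings in \eqref{skein} appear to be interchanged in the picture in \cite[Def.~2.1]{MS25}.  The sign given here is forced by \eqref{curl} and \eqref{circle}, and is the one used in \cite[Rem.~2.3]{MS25}.}
    \begin{gather}
        \label{skein}
        c_{\Vgo,\Vgo} - c_{\Vgo,\Vgo}^{-1} = (q-q^{-1})(1 - \coev_\Vgo \ev_\Vgo),
        \\ \label{curl}
        \ev_\Sgo\, c_{\Sgo,\Sgo} = t\, \ev_\Sgo,\qquad
        \ev_\Vgo\, c_{\Vgo,\Vgo} = \kappa^2\, \ev_\Vgo,
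        \\ \label{flip}
        m\, c_{\Sgo,\Vgo} = \kappa\, m',
        \\ \label{clifford}
        m (1 \otimes m) \big( (1 + q c_{\Vgo,\Vgo}) \otimes 1_\Sgo \big) = (q\kappa^2+1)\, \ev_\Vgo \otimes 1_\Sgo,
        \\ \label{circle}
        \ev_\Sgo \coev_\Sgo = d_\Sgo,\qquad
        \ev_\Vgo \coev_\Vgo = d_\Vgo.
    \end{gather}
\end{defin}

Relations \ref{braid}--\ref{pivot} give the usual graphical calculus: diagrams may be deformed in the plane, and a strand may be moved over or under any part of a diagram.

We omit identity morphisms that are tensored on the right.  On a row of blue strands, $\beta_i$, $\ev_i$, and $\coev_i$ denote $c_{\Vgo,\Vgo}$, the cap, and the cup in positions $i,i+1$.  The $\beta_i$ give an action of the braid group $B_k$ on $\Vgo^{\otimes k}$.  Set $m_0 = 1_\Sgo$ and $m_k = m_{k-1}(1_\Vgo^{\otimes (k-1)} \otimes m)$, and let $\ell_k$ be obtained from $m_k$ by closing the black strand on the right:
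\[
    m_k =
    \diagram{
        \draw[vec] (-1.2,0) -- (0,0.8);
        \draw[vec] (-0.35,0) -- (0,0.25);
        \draw (0,0) -- (0,1.05);
        \node at (-0.55,0.15) {$\scriptstyle\cdots$};
    }
    \ \colon \Vgo^{\otimes k} \otimes \Sgo \to \Sgo,
    \qquad
    \ell_k =
    \diagram{
        \draw[vec] (-0.35,0) -- (-0.35,0.5);
        \draw[vec] (0.35,0) -- (0.35,0.5);
        \draw (-0.45,0.5) -- (0.45,0.5) arc(-90:90:0.2) -- (-0.45,0.9) arc(90:270:0.2);
        \node at (0,0.22) {$\scriptstyle\cdots$};
    }
    \ \colon \Vgo^{\otimes k} \to \one.
\]
For $1 \le i < k$, we have
\begin{equation} \label{straighten}
    m_k \beta_i = -q^{-1} m_k + (\kappa^2+q^{-1})\, m_{k-2} \ev_i,
    \qquad
    m_k \coev_i = d_\Vgo\, m_{k-2}.
\end{equation}
The first equation is \eqref{clifford}.  The second follows by composing it with $\coev_i$, since $\beta_i \coev_i = \kappa^2 \coev_i$.

Let $\QSB^\circ \subseteq \QSB$ be the $\kk$-linear monoidal subcategory generated by the cups, the caps, $m$, and $c_{\Vgo,\Vgo}$.  It contains $c_{\Vgo,\Vgo}^{-1}$ by \eqref{skein}.

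\begin{lem} \label{mixed}
    The crossing $c_{\Sgo,\Vgo}$ lies in $\QSB^\circ$.
\end{lem}

\begin{proof}
    Compose \eqref{clifford} with $1_\Vgo \otimes c_{\Sgo,\Vgo}$.  By \eqref{flip} and naturality of the braiding, the result is
    \[
        \kappa\, m (1 \otimes m') + q \kappa\, m'(m \otimes 1) = (q\kappa^2+1) (\ev_\Vgo \otimes 1)(1 \otimes c_{\Sgo,\Vgo}).
    \]
    Now bend the leftmost strand upward.
\end{proof}

\section{The quantized enveloping algebra\label{sec:Uq}}

This section lists the standard facts about modules that we need.  General references are \cite[Ch.~10]{CP95}, \cite[Ch.~5, 5A, 7]{Jan96}, and \cite{LR97}.  The conventions are those of \cite{MS25}.

\subsection{Conventions}

Let $\epsilon_1,\dotsc,\epsilon_n$ be orthonormal.  For $N \ge 3$, the simple roots of $\fso(N)$ are $\alpha_i = \epsilon_i - \epsilon_{i-1}$, $2 \le i \le n$, together with $\alpha_1 = \epsilon_1$ if $N$ is odd and $\alpha_1 = \epsilon_1+\epsilon_2$ if $N$ is even.  The algebra $U_q(\fso(N))$ has generators $e_i,f_i,k_i^{\pm 1}$, with $k_i$ grouplike and
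\begin{equation} \label{comult}
    \Delta(e_i) = e_i \otimes k_i + 1 \otimes e_i,\qquad
    \Delta(f_i) = f_i \otimes 1 + k_i^{-1} \otimes f_i.
\end{equation}
On vectors of weight $\mu$, the element $k_i$ acts by $q^{(\alpha_i,\mu)}$.  For $N=2$ there are no roots, and $U_q(\fso(2)) = \kk[k^{\pm 1}]$, where $k$ is grouplike and acts by $q^a$ in weight $a \epsilon_1$, $a \in \frac{1}{2}\Z$.

For odd $N \ge 3$, let $U = U_q(N)$ be $U_q(\fso(N))$.  For even $N \ge 2$, form $U = U_q(N)$ by adjoining a grouplike involution $\sigma$ that acts on weights by $\epsilon_1 \mapsto -\epsilon_1$.  Conjugation by $\sigma$ exchanges the generators indexed by $1$ and $2$, or inverts $k$ if $N=2$.  For $N \le 1$, let $U = U_q(N)$ be the group algebra of $\Z/2\Z$, and declare all weights to be zero.  The category $U\md$ of finite-dimensional type-$1$ modules is semisimple, its simple objects have only scalar endomorphisms, and tensor products decompose as they do classically.

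\subsection{The braiding and the twist}

The category $U\md$ is ribbon.  (The $R$-matrix and the ribbon element are invariant under diagram automorphisms, so they commute with $\sigma$.)  For weight vectors $x \in M_\mu$ and $y \in M'_\nu$, the braiding satisfies
\begin{equation} \label{triangular}
    T_{M,M'}(x \otimes y) \in q^{(\mu,\nu)} y \otimes x + \sum_{\gamma > 0} M'_{\nu-\gamma} \otimes M_{\mu+\gamma},
\end{equation}
where $\gamma$ runs over the nonempty sums of positive roots.  The twist is a natural automorphism $\theta$ of the identity functor such that
\begin{equation} \label{balance}
    \theta_{M \otimes M'} = (\theta_M \otimes \theta_{M'})\, T_{M',M}\, T_{M,M'}.
\end{equation}
It acts on a simple $U_q(\fso(N))$-module of highest weight $\lambda$ by $q^{(\lambda,\lambda+2\rho)}$, where $2\rho$ is the sum of the positive roots.  As $\lambda$ is dominant,
\begin{equation} \label{positive}
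    \text{every eigenvalue of $\theta_M$ has the form $q^a$ with $a \ge 0$.}
\end{equation}
The dimension of $M$ in this ribbon category is $\dim_q M = \sum_\mu q^{(2\rho,\mu)} \dim M_\mu$.

\subsection{The natural module and the spin module}

For $N \le 1$, let $V$ be the trivial module $\kk^N$, and let $S$ be the sign module.  Suppose now that $N \ge 2$.

The natural module $V$ has a basis consisting of vectors $v_{\pm i}$ of weight $\pm\epsilon_i$, $1 \le i \le n$, and, for odd $N$, a vector $v_0$ of weight zero.  For even $N$, we have $\sigma v_{\pm 1} = -v_{\mp 1}$ and $\sigma v_i = -v_i$ if $|i| \ge 2$.  The module $V \otimes V$ is the direct sum of the submodule generated by $v_n \otimes v_n$, the quantum exterior square, and the trivial module.  These summands are simple and distinct, and $T_{V,V}$ acts on them, respectively, by
\begin{equation} \label{VV}
    q,\qquad -q^{-1},\qquad q^{1-N} = \kappa^2.
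\end{equation}

The spin module $S$ has a basis $x_I$, $I \subseteq \mathbf{n} := \{1,\dotsc,n\}$, where $x_I$ has weight $\frac{1}{2} \sum_{i \notin I} \epsilon_i - \frac{1}{2} \sum_{i \in I} \epsilon_i$.  Since these weights are minuscule, the basis can be chosen so that each of $e_i$, $f_i$, $\sigma$ sends $x_I$ to the basis vector of the appropriate weight, or to zero if there is none; see \cite[\S5A.1]{Jan96}.  In particular, for $i \ge 2$, the generator $f_i$ replaces $i-1$ by $i$ in $I$ when this is possible, and $e_i$ does the reverse.

Both $V$ and $S$ are simple and self-dual, and
\begin{equation} \label{constants}
    \theta_V = \kappa^{-2},\qquad
    \theta_S = t^{-1},\qquad
    \dim_q V = d_\Vgo,\qquad
    \dim_q S = \sigma_N d_\Sgo.
\end{equation}
The highest weights of $V \otimes S$ are the dominant weights of the form $\epsilon_n + \mu$ with $\mu$ a weight of $S$, each occurring once.  Therefore
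\begin{equation} \label{VS}
    V \otimes S \cong S \oplus R,
\end{equation}
where $R \not\cong S$ is the simple module generated by $v_n \otimes x_\varnothing$.

Finally, for every $N$, each simple $U$-module occurs in a tensor power of $S$.  This is clear for $N \le 1$.  For $N \ge 2$, it holds over $U_q(\fso(N))$ because $S \oplus S^{\otimes 2}$ contains the trivial module and all fundamental modules.  It then holds over $U$ for even $N$, since two simple $U$-modules with a common $U_q(\fso(N))$-constituent differ at most by the character $\sigma \mapsto -1$, and tensoring with this character preserves $S$.

\section{The incarnation functor}

In this section we construct $\bF$.  Choose $U$-module homomorphisms
\[
    \Phi_S \colon S \otimes S \to \kk,\qquad \tau \colon V \otimes S \to S,
\]
both nonzero, except that $\tau = 0$ when $N=0$.  Each is unique up to a scalar.  Write $\psi(v) = \tau(v \otimes -)$ and $\psi_i = \psi(v_i)$.  Then $\psi \colon V \to \End_\kk(S)$ extends multiplicatively to $U$-module homomorphisms $\psi \colon V^{\otimes k} \to \End_\kk(S)$.  In the next three lemmas, we assume that $N \ge 2$.

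\begin{lem} \label{form}
    There is a nondegenerate invariant form $\Phi_V$ on $V$ such that
    \[
        \psi \big( (1+qT_{V,V}) w \big) = (q\kappa^2+1)\, \Phi_V(w)\, 1_S
        \qquad \text{for all } w \in V \otimes V.
    \]
\end{lem}

\begin{proof}
    The map $\psi$ kills the first summand of $V \otimes V$, since $2\epsilon_n$ is not a weight of $\End_\kk(S)$, and $1+qT_{V,V}$ kills the second.  It remains to show that the scalar $\psi(w)$ is nonzero when $w$ spans the trivial summand.  The map $(1 \otimes \tau)(w \otimes 1) \colon S \to V \otimes S$ corresponds to $\tau$ under duality, so it is nonzero.  By \eqref{VS}, its composite with $\tau$ is nonzero, and this composite is $\psi(w)$.
\end{proof}

By \eqref{triangular}, $T_{V,V}$ sends $v_n \otimes v_{-n}$ to $q^{-1} v_{-n} \otimes v_n$, and it sends $v_i \otimes v_j$ to $v_j \otimes v_i$ if $i > |j|$.  So Lemma~\ref{form} gives
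\begin{equation} \label{commute}
    \psi_n \psi_{-n} + \psi_{-n} \psi_n \in \kk^\times,
    \qquad
    \psi_i \psi_j = -q\, \psi_j \psi_i \quad \text{for } i > |j|.
\end{equation}

\begin{lem} \label{generate}
    For $i \in I \subseteq \mathbf{n}$, we have $\psi_i x_I \in \kk^\times x_{I \setminus \{i\}}$ and $\psi_{-i} x_{I \setminus \{i\}} \in \kk^\times x_I$.  Consequently, $\psi(V)$ generates the algebra $\End_\kk(S)$.
\end{lem}

\begin{proof}
    For weight reasons, $\psi_{\pm i}$ kills the other basis vectors, and we only need to show that the two vectors in the statement are nonzero.  For $i=n$, this follows from \eqref{commute}.  For $i \ge 2$, the coproduct \eqref{comult} shows that $\psi_{i-1}$ and $\psi_{1-i} k_i$ are nonzero multiples of
    \[
        f_i \psi_i - q^{-1} \psi_i f_i
        \qquad \text{and} \qquad
        e_i \psi_{-i} - \psi_{-i} e_i,
    \]
    respectively.  Apply the first operator to $x_J$ with $i-1 \in J$, or the second to $x_J$ with $i-1 \notin J$.  If the claim holds for $i$, then exactly one of the two terms is nonzero, according to whether $i \in J$.  So it holds for $i-1$.

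    Now $\psi_1 \dotsm \psi_n$ is a nonzero multiple of the matrix unit $x_{\mathbf{n}} \mapsto x_\varnothing$.  Multiplying it on both sides by products of the $\psi_{-i}$ gives all matrix units.
\end{proof}

\begin{lem} \label{scalars}
    We have $\Phi_S T_{S,S} = \sigma_N t\, \Phi_S$, and
    \begin{equation} \label{adjoint}
        \Phi_S \big( \tau T_{S,V}(x \otimes v), y \big) = \kappa\, \Phi_S \big( x, \psi(v) y \big)
        \qquad \text{for all } x,y \in S,\ v \in V.
    \end{equation}
\end{lem}

\begin{proof}
    Each identity compares nonzero elements of a one-dimensional space of homomorphisms, so we need only find the constant of proportionality.

    Put $\phi_I = \Phi_S(x_I,x_{\mathbf{n} \setminus I}) \ne 0$.  If $f_i x_I = x_J$, then invariance of $\Phi_S$, applied to $x_I \otimes x_{\mathbf{n} \setminus J}$, gives $\phi_J = -q^{-(\alpha_i,\alpha_i)/2} \phi_I$.  If $\sigma x_I = x_J$, then $\phi_J = \phi_I$.  We pass from $\varnothing$ to $\mathbf{n}$ by inserting the element $1$ a total of $n$ times and raising an element by one $\binom{n}{2}$ times.  Each raising multiplies $\phi_I$ by $-q^{-1}$.  Each insertion multiplies it by $-q^{-1/2}$ for odd $N$, and by $1$ for even $N$.  Hence, by \eqref{triangular},
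    \[
        \Phi_S T_{S,S}(x_\varnothing \otimes x_{\mathbf{n}}) = q^{-n/4} \phi_{\mathbf{n}} = \sigma_N t\, \phi_\varnothing.
    \]

    Let $\kappa'$ be the constant for which \eqref{adjoint} holds.  If $N$ is odd, write $\psi_0 x_I = a_I x_I$.  By \eqref{commute} and Lemma~\ref{generate}, $a_I = (-q)^{|I|} a_\varnothing$, and $a_\varnothing \ne 0$ because $\psi$ is injective on $V$.  Taking $(x,v,y) = (x_\varnothing, v_0, x_{\mathbf{n}})$ gives $1 = \kappa' (-q)^n$.  If $N$ is even, write $\psi_{-1} x_I = a_I \sigma x_I$ for $1 \notin I$.  Since $\sigma$ anticommutes with $\psi_i$ for $i \ge 2$, the same argument gives $a_I = q^{|I|} a_\varnothing \ne 0$.  Taking $(x,v,y) = (x_\varnothing, v_{-1}, x_{\mathbf{n} \setminus \{1\}})$ gives $q^{-1/2} = \kappa' q^{n-1}$.  In both cases $\kappa' = \kappa$.
\end{proof}

\begin{theo} \label{incarnation}
    For every $N \ge 0$, the assignments
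    \[
        \Sgo \mapsto S,\quad
        \Vgo \mapsto V,\quad
        \ev_\Sgo \mapsto \Phi_S,\quad
        m \mapsto \tau,\quad
        c_{\Sgo,\Sgo} \mapsto \sigma_N T_{S,S},
    \]
    with the other three crossings $c_{X,Y}$ sent to $T$, extend uniquely to a $\kk$-linear monoidal functor $\bF \colon \QSB \to U\md$.
\end{theo}

The incarnation functor of \cite[Th.~6.1]{MS25} is the case of one particular normalization of $\Phi_S$ and $\tau$.

\begin{proof}
    Relation \eqref{clifford} determines the image of $\ev_\Vgo$, and the caps determine the cups, so $\bF$ is unique.  For $N \le 1$, the modules $V$ and $S$ have dimension at most one, $T$ is the flip, and the relations are immediate.

    Let $N \ge 2$.  Send $\ev_\Vgo$ to $\Phi_V$, and send the cups to the copairings dual to $\Phi_V$ and $\Phi_S$.  Then \ref{zigzag} holds, and \eqref{curl}--\eqref{clifford} hold by \eqref{VV} and Lemmas~\ref{form} and~\ref{scalars}.  The category $U\md$ is $(\Z/2\Z)$-graded, a module being odd if the coordinates of its weights lie in $\frac{1}{2}+\Z$.  Multiplying $T$ by $\sigma_N$ on pairs of odd modules gives a braiding $c$ for which $\theta$ is still a ribbon twist.  This proves \ref{braid}.

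    By \eqref{curl} and \eqref{constants}, we have $\Phi_X c_{X,X} (\theta_X \otimes 1) = \Phi_X$ for $X \in \{V,S\}$.  In other words, if $\Phi_X$ is taken as the left evaluation of $X$, then it is also the right evaluation supplied by the ribbon structure.  So \ref{pivot} is the statement that the left and right duals of a morphism in a ribbon category agree.  Moreover, the two circles evaluate to the dimensions for the braiding $c$, namely $\sigma_N \dim_q S$ and $\dim_q V$, which gives \eqref{circle}.  Finally, \eqref{skein} holds on each summand of $V \otimes V$ by \eqref{VV}, since $\kappa^2 - \kappa^{-2} = (q-q^{-1})(1-d_\Vgo)$.
\end{proof}

\section{Fullness of the incarnation functor}

We come to the main argument.  From now on $N \ge 0$ is arbitrary, and we write $b$ for $\bF(b)$ when $b$ is a braid.  We first observe that
\begin{equation} \label{kernel}
    T_{S,V} T_{V,S} \text{ acts on } \ker \tau \text{ as multiplication by } q.
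\end{equation}
Indeed, $\ker \tau = 0$ for $N \le 1$.  For $N \ge 2$, the kernel is generated by $v_n \otimes x_\varnothing$, by \eqref{VS}, and each of the two braidings contributes $q^{1/2}$ on this vector, by \eqref{triangular}.

\begin{prop} \label{key}
    For all $r \ge 0$, the maps $\bF(m_r b)$, $b \in B_r$, span $\Hom_U(V^{\otimes r} \otimes S, S)$.
\end{prop}

\begin{proof}
    By semisimplicity, composition is a perfect pairing between this space and $\Hom_U(S, V^{\otimes r} \otimes S)$.  So we must show that a homomorphism $f \colon S \to V^{\otimes r} \otimes S$ killed by all the $\bF(m_r b)$ is zero.  This is clear for $r=0$, and we use induction on $r$.

    Let $r \ge 1$ and $b \in B_r$.  The map $(1^{\otimes (r-1)} \otimes \tau) b f$ is killed by $\bF(m_{r-1} b')$ for every $b' \in B_{r-1}$, so it is zero by induction.  Write $s_1,\dotsc,s_r$ for the braidings of adjacent factors in a product of $r+1$ modules.  Then \eqref{kernel} gives
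    \[
        b^{-1} s_r^2\, b f = q f \qquad \text{for all } b \in B_r.
    \]
    With $b_i = s_i s_{i+1} \dotsm s_{r-1} \in B_r$, so that $b_r = 1$, the braid relations give
    \[
        T_{S,V^{\otimes r}}\, T_{V^{\otimes r},S}
        = s_r \dotsm s_1 s_1 \dotsm s_r
        = (b_r s_r^2 b_r^{-1}) \dotsm (b_2 s_r^2 b_2^{-1}) (b_1 s_r^2 b_1^{-1}).
    \]
    This operator therefore multiplies $f$ by $q^r$.  By naturality of the twist and \eqref{balance},
    \[
        f \theta_S = \theta_{V^{\otimes r} \otimes S}\, f = q^r (\theta_{V^{\otimes r}} \otimes \theta_S) f.
    \]
    Cancelling the scalar $\theta_S$, we get $(\theta_{V^{\otimes r}} \otimes 1) f = q^{-r} f$.  By \eqref{positive}, $f=0$.
\end{proof}

Given a homomorphism $g \colon V^{\otimes r} \to \kk$, apply the proposition to $g \otimes 1_S$ and close the black strand.  This produces $d_\Sgo g$, and $d_\Sgo \ne 0$.  Thus
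\begin{equation} \label{forms}
    \Hom_U(V^{\otimes r}, \kk) \text{ is spanned by the maps } \bF(\ell_r b),\ b \in B_r.
\end{equation}
Next, identify $S \otimes S$ with $\End_\kk(S)$ by means of $\Phi_S$.  Then $\bF$ sends the diagram $(m_k \otimes 1_\Sgo)(1_\Vgo^{\otimes k} \otimes \coev_\Sgo)$ to $\psi \colon V^{\otimes k} \to \End_\kk(S)$.  By Lemma~\ref{generate}, or by taking $k=0$ if $N \le 1$,
\begin{equation} \label{cover}
    S \otimes S \text{ is the sum of the images of finitely many diagrams } \Vgo^{\otimes k} \to \Sgo \otimes \Sgo \text{ in } \QSB^\circ.
\end{equation}

\begin{theo} \label{full}
    The functor $\bF$ is full, and so is its restriction to $\QSB^\circ$.
\end{theo}

\begin{proof}
    After bending strands, it is enough to show, for each word $W$ in $\Sgo$ and $\Vgo$, that every invariant vector of $\bF(W)$ comes from a morphism $\one \to W$ in $\QSB^\circ$.  By Lemma~\ref{mixed}, we may assume that $W = \Sgo^{\otimes a} \otimes \Vgo^{\otimes s}$.  If $a$ is odd, there are no nonzero invariants.  If $a$ is even, then \eqref{cover} provides diagrams $\Vgo^{\otimes r_j} \to W$ that induce a surjection $\bigoplus_j V^{\otimes r_j} \to \bF(W)$.  By semisimplicity, this map is surjective on invariants.  So we may assume that $W = \Vgo^{\otimes r}$, and this case is \eqref{forms} with the strands bent upward.
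\end{proof}

\section{Essential surjectivity of the incarnation functor}

To realize every simple module by an idempotent, we need finite-dimensional algebras of diagrams that map onto $\End_U(V^{\otimes r})$ and $\End_U(V^{\otimes r} \otimes S)$.

Let $\cK(r,s) \subseteq \Hom_\QSB(\Vgo^{\otimes r}, \Vgo^{\otimes s})$ be the span of the \emph{tangles}, that is, of the diagrams with no black strand.  We use the standard spanning set for Kauffman skein modules \cite{Tur89,Mor10}, obtained by switching crossings with \eqref{skein} and removing curls and circles.  It consists of one tangle for each perfect matching of the $r+s$ endpoints.  These tangles have no closed components, and their arcs are unknotted and lie in distinct parallel layers.  In particular, $\cK(r,s)$ is finite dimensional.

By \eqref{straighten}, a braid $b \in B_k$ with exponent sum $|b|$ satisfies
\begin{equation} \label{leading}
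    m_k b \in (-q)^{-|b|} m_k + m_{k-2}\, \cK(k,k-2).
\end{equation}
Here and below, terms with a negative index are zero.  Define
\[
    \cM(r,s) = \sum_{k \ge 0} (1_\Vgo^{\otimes s} \otimes m_k)\, \cK(r,s+k)
    \subseteq \Hom_{\QSB^\circ}(\Vgo^{\otimes r} \otimes \Sgo, \Vgo^{\otimes s} \otimes \Sgo).
\]
These spaces are closed under composition, by the interchange law.

\begin{lem} \label{finite}
    The space $\cM(r,s)$ is finite dimensional.
\end{lem}

\begin{proof}
    Bending the blue outputs down on the left, we may assume that $s=0$.  If $k > r$, then each of the tangles spanning $\cK(r,k)$ has an arc with both ends at the top.  Shrinking that arc within its layer, we write the tangle as $b\, \coev_1 D$ with $b \in B_k$ and $D \in \cK(r,k-2)$.  So $m_k \cK(r,k) \subseteq m_{k-2} \cK(r,k-2)$, by \eqref{leading} and \eqref{straighten}.  Hence the terms with $k \le r$ span $\cM(r,0)$.
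\end{proof}

\begin{lem} \label{loop}
    For $k \ge 1$, we have $\ell_k \in \ell_{k-2}\, \cK(k,k-2)$, unless $k=N$ and $N$ is odd.
\end{lem}

\begin{proof}
    In $\ell_k \beta_{k-1} \dotsm \beta_1$, the first strand passes over the others to reach the last leg of the loop.  Lift this strand over the loop.  We obtain one curl, together with $\ell_k$ rotated by one leg, which is $\ell_k$ again.  Thus $\ell_k \beta_{k-1} \dotsm \beta_1 = \kappa^2 \ell_k$ by \eqref{curl}.  Comparing this with the closure of \eqref{leading}, we find that
    \[
        \big( q^{1-N} - (-q)^{1-k} \big) \ell_k \in \ell_{k-2}\, \cK(k,k-2).
    \]
    The coefficient vanishes only in the excluded case.
\end{proof}

Write $\Kar$ for the additive Karoubi envelope.

\begin{theo} \label{essential}
    The functors $\Kar(\QSB^\circ) \to U\md$ and $\Kar(\QSB) \to U\md$ induced by $\bF$ are essentially surjective.
\end{theo}

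\begin{proof}
    Since $\ell_0 = d_\Sgo$, Lemma~\ref{loop} gives $\ell_{2r} \in \cK(2r,0)$ for all $r$.  Bending strands in \eqref{forms} and in Proposition~\ref{key}, we see that $\bF$ restricts to surjections of finite-dimensional algebras
    \begin{equation} \label{onto}
        \cK(r,r) \twoheadrightarrow \End_U(V^{\otimes r}),
        \qquad
        \cM(r,r) \twoheadrightarrow \End_U(V^{\otimes r} \otimes S).
    \end{equation}
    Idempotents lift along such surjections: choose any preimage $x$, and take the idempotent of $\kk[x]$ belonging to the generalized eigenvalue $1$.  A simple module occurs in a tensor power of $S$, and hence, by \eqref{cover}, in some $V^{\otimes r}$ or $V^{\otimes r} \otimes S$.  It is therefore isomorphic to the image of $\bF(e)$ for an idempotent $e$ of $\QSB^\circ$.  The theorem follows by semisimplicity.
\end{proof}

\begin{rem} \label{BMW}
    The algebra $\cK(r,r)$ is a quotient of the BMW algebra.  So the first map in \eqref{onto} recovers Schur--Weyl duality for the quantum orthogonal group.
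\end{rem}

\section{The kernel of the incarnation functor\label{sec:kernel}}

The proof of the main theorem is complete.  In this section we relate it to the quotient $\overline{\QSB}$ and recover the interpolation theorem of \cite[\S8]{MS25}.

Put $E_i = \coev_i \ev_i$.  The quantum antisymmetrizers $A_r \in \cK(r,r)$ are defined by $A_0 = 1_\one$, $A_1 = 1_\Vgo$, and
\begin{equation} \label{recursion}
    [r+1] A_{r+1} = A_r \big( q^r - [r] \beta_r - z_r E_r \big) A_r,
    \qquad
    z_r = \frac{q^r-q^{-r}}{1+q^{1-2r}\kappa^{-2}}.
\end{equation}
They are well known in the BMW algebra \cite{TW05}, where they satisfy
\begin{equation} \label{absorb}
    \beta_i A_r = A_r \beta_i = -q^{-1} A_r \quad (i < r),
    \qquad
    A_s A_r = A_r A_s = A_r \quad (s \le r);
\end{equation}
see \cite[Prop.~2.2]{OP21}.  Write $\{a\} = q^{N/2-a} + q^{a-N/2}$, and set
\[
    \gamma_r = \frac{\{1\} [r]}{\{r\}},
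    \qquad
    p_r = d_\Vgo - \gamma_r
    = \frac{\{1\} [N-r]}{\{r\}}
    = \frac{(q\kappa^2+1)(\kappa^{-2}-q^{2r-2}\kappa^2)}{(q-q^{-1})(q^{2r-1}\kappa^2+1)}.
\]
Let $m^* = (1 \otimes m)(\coev_\Vgo \otimes 1_\Sgo)$, $m_0^* = 1_\Sgo$, and $m_{r+1}^* = (1_\Vgo^{\otimes r} \otimes m^*) m_r^*$.  Closing the black strand of $m_r^*$ gives a morphism $\ell_r^* \colon \one \to \Vgo^{\otimes r}$, which is $\ell_r$ rotated through $180^\circ$.

\begin{defin}[{\cite[\S3, \S8]{MS25}}]
    For even $N$, let $\overline{\QSB} = \QSB$.  For odd $N$, let $\overline{\QSB}$ be obtained from $\QSB$ by imposing the relation
    \begin{equation} \label{extra}
        A_N \ell_N^* \ell_N A_N = d_\Sgo^2\, p_0 p_1 \dotsm p_{N-1}\, A_N.
    \end{equation}
    In both cases, $\QSB'$ denotes the image of $\QSB^\circ$ in $\overline{\QSB}$.
\end{defin}

\begin{lem} \label{norm}
    For all $r \ge 0$, we have $m_r A_r m_r^* = p_0 p_1 \dotsm p_{r-1} 1_\Sgo$.
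\end{lem}

\begin{proof}
    We first show by induction that
    \begin{equation} \label{wick}
        m_{r+1} A_{r+1} = (m_{r+1} - \gamma_r\, m_{r-1} \ev_r) A_r.
    \end{equation}
    The case $r=0$ is trivial.  For $r \ge 1$, put $u = m_{r+1} A_r$ and $w = m_{r-1} \ev_r A_r$.  By induction, $u = (m_{r+1} - \gamma_{r-1} m_{r-1} \ev_{r-1}) A_{r-1}$.  Now $A_{r-1}$ commutes with $\beta_r$ and $E_r$, while $\ev_{r-1} \beta_r = \ev_r \beta_{r-1}^{-1}$ and $\ev_{r-1} E_r = \ev_r$.  So \eqref{straighten} and \eqref{absorb} give
    \[
        u \beta_r A_r = -q^{-1} u + (\kappa^2 + q^{-1} + q\gamma_{r-1}) w,
        \qquad
        u E_r A_r = p_{r-1} w.
    \]
    Substituting in \eqref{recursion}, we obtain \eqref{wick} from the identities
    \[
        q^r + q^{-1}[r] = [r+1],
        \qquad
        [r](\kappa^2 + q^{-1} + q\gamma_{r-1}) + z_r p_{r-1} = [r+1] \gamma_r,
    \]
    which are checked by clearing denominators.  Since $m m^* = d_\Vgo$ and $\ev_1 (1 \otimes m^*) = m$, composing \eqref{wick} with $m_{r+1}^*$ gives $m_{r+1} A_{r+1} m_{r+1}^* = (d_\Vgo - \gamma_r)\, m_r A_r m_r^*$.
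\end{proof}

\begin{prop}
    The functor $\bF$ descends to $\overline{\QSB}$.
\end{prop}

\begin{proof}
    Let $N$ be odd, and let $\Lambda$ be the image of $\bF(A_N)$.  The twist of $V^{\otimes N}$ is $\theta_V^N = q^{N(N-1)}$ times a braid with exponent sum $N(N-1)$.  By \eqref{absorb}, it is the identity on $\Lambda$, so $\Lambda$ is a sum of trivial modules.  By Proposition~\ref{key} and \eqref{absorb}, the space $\Hom_U(\Lambda \otimes S, S)$ is spanned by one element.  Thus $\dim \Lambda \le 1$.

    By Schur's lemma, $\bF(m_N A_N) = g \otimes 1_S$ and $\bF(A_N m_N^*) = w \otimes 1_S$ for some $g \in \Lambda^*$ and $w \in \Lambda$, where $g$ is extended by zero on the kernel of $\bF(A_N)$.  Closing the black strands, we see that $\bF$ sends the left side of \eqref{extra} to $d_\Sgo^2\, w g = d_\Sgo^2\, g(w) \bF(A_N)$.  By Lemma~\ref{norm}, $g(w) = p_0 \dotsm p_{N-1}$.
\end{proof}

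Theorems~\ref{full} and~\ref{essential} now pass to $\overline{\QSB}$ and $\QSB'$.

\begin{prop} \label{closed}
    Every endomorphism of $\one$ in $\QSB'$ is a scalar.
\end{prop}

\begin{proof}
    In a closed diagram built from the generators of $\QSB'$, the black strands are disjoint circles that take part in no crossing.  If a blue leg meets a circle from the inside, use \eqref{flip} to pass it under the circle and attach it from the outside.  Each circle now lies above everything that it crosses.  Working outward from the innermost circles, lift each circle off its interior and shrink it, and then slide all the circles to the top.  The diagram takes the form $(\ell_{k_1} \otimes \dotsb \otimes \ell_{k_a}) D$, where $D \in \cK(0,k)$ and $k = k_1 + \dotsb + k_a$ is even.

    We use induction on $k$.  Factors $\ell_0$ are scalars, and $\cK(0,0) = \kk 1_\one$.  So we may assume that $a \ge 1$ and that all $k_i$ are positive.  Lemma~\ref{loop} lowers $k$ unless $N$ is odd and all $k_i$ equal $N$.  In that case $a \ge 2$, since $k$ is even.  Bending down the outputs of \eqref{extra} shows that $\ell_N A_N' \otimes \ell_N A_N$ is a combination of tangles, where $A_N'$ is the rotation of $A_N$.  By \eqref{recursion}, both $A_N$ and $A_N'$ are polynomials in the $\beta_i$ and $E_i$ that take the value $1$ at $\beta_i = -q^{-1}$, $E_i = 0$.  Hence, by \eqref{straighten}, $\ell_N A_N' \otimes \ell_N A_N$ equals $\ell_N \otimes \ell_N$ plus terms with fewer legs.  So we can lower $k$ in this case too.
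\end{proof}

Let $\Tr$ denote the closure of a diagram.  Recall that $f \colon X \to Y$ is \emph{negligible} if $\Tr(gf) = 0$ for every $g \colon Y \to X$, and that the quotient by the negligible morphisms is the \emph{semisimplification}.

\begin{theo}
    A morphism of $\Kar(\QSB')$ is killed by $\bF$ if and only if it is negligible.  Hence $\bF$ identifies the semisimplification of $\Kar(\QSB')$ with $U_q(N)\md$.
\end{theo}

\begin{proof}
    By Proposition~\ref{closed}, $\Tr(gf)$ is a scalar, so it equals $\Tr(\bF(g)\bF(f))$.  By Theorem~\ref{full}, $\bF(g)$ can be any homomorphism $\bF(Y) \to \bF(X)$.  The trace pairing on $U\md$ is nondegenerate, because the category is semisimple and its simple objects have nonzero dimension.  This proves the first statement.  The second follows from the first and Theorems~\ref{full} and~\ref{essential}.
\end{proof}

\end{document}
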